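# Minimum action paths of the weakly dissipative stochastic nonlinear Schrödinger equation: validity and failure of the soliton reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Freidlin–Wentzell action for the growth of a soliton in the cubic nonlinear Schrödinger equation with weak loss and filtering. For all parameter values, the four-parameter soliton model gives the exact leading-order minimum among paths in a fixed neighborhood of the soliton family. If the filter is weak compared to the loss, it gives the minimum among all paths. For a strong filter, a soliton is created more cheaply on top of a second soliton. A high peak is always created more cheaply by a collision.

## 1. Introduction

Weak noise occasionally drives a dissipative system far from its state of rest. The probability of such an event behaves like $e^{-S/\epsilon}$, where $\epsilon$ is the noise strength and $S$ is the least action of a path producing it [1]. For a partial differential equation this minimum is rarely known, and one often minimizes within a low-dimensional model instead. Any error in the reduced action then enters the probability exponentially.

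Optical solitons are a standard example. Falkovich, Kolokolov, Lebedev and Turitsyn [2] computed instantons in terms of soliton parameters and argued heuristically that radiation can be neglected. Gautier [3] and Debussche and Gautier [4] proved large deviation principles for the nonlinear Schrödinger equation (NLS) and bounded the associated control problems. The control problem for the damped equation is left open in [3]. Poppe and Schäfer [5] computed minimum action paths with loss and filtering numerically. They found good agreement with a four-parameter model adapted from Moore [6], together with a chirp that the model does not contain.

Our first aim is to prove that the reduced action is correct in the limit of weak dissipation, and to give a chirped path that attains it. Our second aim is to show that this agreement has limits: multi-soliton paths can be strictly cheaper. To our knowledge, neither a sharp lower bound nor such a failure has been established for the filtered equation. We work throughout with the variational problem of [5], posed on the real line.

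## 2. Review of the action and the finite-dimensional model

Fix $\alpha,\kappa>0$ and let $\nu>0$ be small. The loss and filter coefficients of [5] are $\nu\alpha$ and $\nu\kappa$. A *path* is a function $A\in L^2(0,Z;H^2(\mathbb R))\cap H^1(0,Z;L^2(\mathbb R))$, with $Z$ arbitrary. Its noise field $P$ and action $S$ are defined by

$$A_z=\tfrac i2F(A)-\nu\Gamma A+P,\qquad S=\tfrac12\int_0^Z\|P\|^2dz, \tag{1}$$

where $F(A)=A_{tt}+2|A|^2A$ and $\Gamma=\alpha-\kappa\partial_t^2$. We use the inner product $\langle v,w\rangle=\operatorname{Re}\int\bar vw\,dt$ and write

$$N=\|A\|^2,\qquad K=\|A_t\|^2,\qquad E=K-\int|A|^4 .$$

Let $Q_R=R\operatorname{sech}Rt$ and $Q=Q_1$. The soliton family is $\mathcal M=\{e^{i\phi+i\Omega t}Q_R(t-T):R\ge0\}$. In the four-parameter model of [5], the amplitude obeys

$$dR=-\nu R\,\big(V'(R)+2\kappa\Omega^2\big)dz+\sqrt{2\epsilon R}\,d\mathcal W,\qquad V(R)=2\alpha R+\tfrac29\kappa R^3 .$$

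The reduced action density is therefore at least

$$\frac{(R'+\nu RV'+2\nu\kappa R\Omega^2)^2}{4R}\ge\nu V'R',$$

with equality for $\Omega=T=0$ and $R'=\nu RV'$. For growth from $\Lambda_1\geq0$ to $\Lambda_2>\Lambda_1$, with free final phase, the model predicts the action $\nu\Delta V$, where $\Delta V=V(\Lambda_2)-V(\Lambda_1)$.

A general field *contains a soliton* of amplitude $R>0$ and frequency $\Omega$ if $\lambda=R+i\Omega$ is an $L^2$ eigenvalue of the Zakharov–Shabat problem [7]

$$\psi_{1t}=\tfrac\lambda2\psi_1+A\psi_2,\qquad \psi_{2t}=-\tfrac\lambda2\psi_2-\bar A\psi_1 . \tag{2}$$

We consider four infima of $S$ over paths starting at $Q_{\Lambda_1}$:

- $S_{\rm sol}$: the path ends at $Q_{\Lambda_2}$. This is the problem of [5].
- $S_\delta$: the path ends at $Q_{\Lambda_2}$ and stays within $L^2$ distance $\delta$ of $\mathcal M$.
- $S_{\rm amp}$: the final state contains a soliton of amplitude at least $\Lambda_2$.
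- $S_{\rm peak}$: the final state has $\max|A|\ge\Lambda_2$.

The reduced model predicts $\nu\Delta V$ for all four. Put $\theta=\kappa\Lambda_2^2/\alpha$. In the following theorems $\nu\to0$ with all other parameters fixed.

**Theorem 1.** *For all $\alpha,\kappa>0$ and $0\le\Lambda_1<\Lambda_2$ there is a $\delta>0$, independent of $\nu$, such that $S_\delta=\nu\Delta V+o(\nu)$.*

**Theorem 2.** *There is an absolute constant $\theta_0>0$ such that, for $\theta\le\theta_0$, both $S_{\rm sol}$ and $S_{\rm amp}$ equal $\nu\Delta V+o(\nu)$. The error is $O(\nu^2)$ if $\Lambda_1>0$. Moreover, any paths from $Q_{\Lambda_1}$ to $Q_{\Lambda_2}$ with action $\nu\Delta V+o(\nu)$ satisfy $\sup_z\operatorname{dist}_{L^2}(A(z),\mathcal M)\to0$.*

**Theorem 3.** *Let $\Lambda_1=0$.*

*(a) If $\theta\ge300$, then $\limsup S_{\rm amp}/\nu<V(\Lambda_2)$.*

*(b) For every $\theta$, $\limsup S_{\rm peak}/\nu\le2\alpha\Lambda_2$.*

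Part (a) shows that Theorem 2 needs a restriction on $\theta$. In part (b), the cubic term of the reduced action disappears altogether.

We begin with some energy estimates.

**Lemma 1.** *(i) Every path satisfies $\nu\alpha(N(z)-N(0))\le S$.*

*(ii) If $B=\|A(0)\|_{H^1}^2+S/\nu\le B_0$, then*

$$\sup_z\|A\|_{H^1}^2+\nu\int_0^Z\|A\|_{H^2}^2dz\le C(\alpha,\kappa,B_0)\,B .$$

*(iii) A state $A_*$ with $\|A_*\|_{H^1}\le1$ can be reached from $0$ with action at most $C\nu\|A_*\|_{H^1}^2$, keeping $\|A\|\le\|A_*\|$.*

*Proof.* We have $N'\le-2\nu\alpha N+2\sqrt N\|P\|$. Hence $\nu\alpha N'\le\frac12\|P\|^2$, which is (i). The same inequality gives $N'\le-\nu\alpha N+\|P\|^2/(\nu\alpha)$, so $\sup N+\nu\int N\le CB$.

The Gagliardo–Nirenberg inequalities give $\||A|^2A\|^2\le CN^{5/2}\|A_{tt}\|$ and $K/2-CN^3\le E\le K$. By Young's inequality,

$$E'=2\langle F,\nu\Gamma A-P\rangle\le-\nu\kappa\|A_{tt}\|^2+C\nu(N+N^5)+C\|P\|^2/\nu .$$

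Integration proves (ii).

For (iii), let $\tilde A$ solve the parabolic equation (1) with $P=0$ and initial value $\bar A_*$. By (ii), it is global and tends to zero in $H^2$ along a sequence $z_k\to\infty$. The conjugate of $\tilde A(-z)$ solves (1) with $P=2\nu\Gamma A$, so (ii) bounds its action. Its value at $-z_k$ can be joined linearly to $0$ at arbitrarily small cost. ∎

We will also use two adjustments of paths that are bounded in $H^2$ and have $P=O(\nu)$. A mismatch of size $O(\nu)$ in $H^2$ can be removed by interpolation over a unit interval, at cost $O(\nu^2)$. An exact solution of the NLS $A_z=\frac i2F(A)$ can be followed over a distance $L$, with $P=\nu\Gamma A$, at cost $O(\nu^2L)$. In particular, the phase of a fixed soliton can be adjusted at cost $O(\nu^2)$.

## 3. A chirped path attaining the reduced action

Let $\Lambda_1>0$. Solve $R'=\nu RV'(R)$ and $\phi'=R^2/2$, and set

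$$A=Q_R\,e^{i\phi+i\nu\Theta},\qquad \Theta=-\left(\alpha+\tfrac13\kappa R^2\right)t^2-\tfrac43\kappa\log\cosh Rt . \tag{3}$$

Near the center of the pulse, the chirp is the parabola $-\nu(\alpha+\kappa R^2)t^2$. Quadratic and logarithmic phases are familiar from damped solitons and Ginzburg–Landau pulses [8, 9].

Substituting (3) into (1) gives, in $L^2$,

$$Pe^{-i\phi-i\nu\Theta}=\nu\Big(RV'\partial_RQ_R+\frac{(Q_R^2\Theta_t)_t}{2Q_R}+\Gamma Q_R\Big)+O(\nu^2).$$

The bracket equals $V'Q_R$. To check this, multiply it by $2Q_R$ and integrate from $0$ to $t$, using

$$\int_0^tQ_R^2=R\tanh Rt,\qquad \int_0^tQ_R\,\partial_t^2Q_R=-\tfrac13R^3(1+2\operatorname{sech}^2Rt)\tanh Rt .$$

The result is $2V'R\tanh Rt$, as required.

Thus $P=\nu V'A+O(\nu^2)$ over a distance $O(1/\nu)$, and

$$S=\int\nu^2RV'^2dz+O(\nu^2)=\nu\Delta V+O(\nu^2).$$

The adjustments above give the exact endpoints. If $\Lambda_1=0$, we first reach $Q_\eta$ at cost $C\nu\eta$ by Lemma 1(iii), and let $\eta\to0$ after $\nu\to0$. Since $S_{\rm amp}\le S_{\rm sol}\le S_\delta$, this proves the upper bounds in Theorems 1 and 2.

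## 4. Schrödinger systems and the Bäcklund transformation

A lower bound must allow for everything that accompanies the soliton. We separate this remainder by the Bäcklund transformation, which was used for stability questions in [10, 11].

Let $\psi$ be an eigenfunction of (2), and put

$$s=-\frac{2\psi_1\bar\psi_2}{|\psi|^2},\qquad c=\frac{|\psi_1|^2-|\psi_2|^2}{|\psi|^2},\qquad u=A-Rs .$$

Then $|s|^2+c^2=1$ and $c(\pm\infty)=\mp1$. Equation (2) gives

$$s_t=i\Omega s+c\,(A+u),\qquad Rc_t=|u|^2-|A|^2 . \tag{4}$$

We measure the remainder by

$$m=\|u\|^2=N-2R,\qquad K_u=\|u_t\|^2,\qquad \ell=\sup_{t_0}\int_{t_0}^{t_0+1/R}|u|^2\le m .$$

We use three classical facts [7, 11]. The NLS conserves the eigenvalues. If $A$ solves the NLS, so does $u$. Finally, $N\ge2\sum R_j$, where the sum runs over the eigenvalues in the right half-plane, with multiplicity.

Let $\mathcal U$ be the set of fields having an eigenvalue with $m<\delta_0R$, where $\delta_0$ is a small absolute constant. By the last fact, this eigenvalue is unique and simple. Write

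$$f=\psi_1^2,\qquad g=\psi_2^2,\qquad h=\psi_1\psi_2,$$

normalized by $\int h=1$. Then

$$f_t=\lambda f+2Ah,\qquad g_t=-\lambda g-2\bar Ah,\qquad h_t=Ag-\bar Af . \tag{5}$$

First-order perturbation theory gives

$$d\lambda[v]=-\int(gv+f\bar v),\qquad G:=\nabla R=-(f+\bar g).$$

By scaling, frequency shift, translation and phase rotation, we can arrange $\lambda=1$ and $s(0)=1$. We call this the *normal frame*. Let $\|v\|_*=\sup_{t_0}\|v\|_{L^2(t_0,t_0+1)}$. Summing over unit intervals shows that

$$\int|\varphi v_1v_2|\le C\|\varphi\|_{W^{1,1}}\|v_1\|_*\|v_2\|_* . \tag{6}$$

**Lemma 2.** *For $A\in\mathcal U$ in the normal frame, $\|A-Q\|\le C\sqrt m$, $\|s\|_{H^1}\le C$, and*

$$\|s-Q\|_\infty+\|A-Q\|_*+\|G-Q\|_{W^{1,1}}+\|h-\tfrac12Q^2\|_{W^{1,1}}\le C\sqrt\ell . \tag{7}$$

*On a fixed $L^2$ ball about $Q$ containing these fields, $\lambda$, $s\in H^1$ and $\int th$ are smooth functions of $A$ with bounded first and second derivatives.*

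*Proof.* The ratio $\zeta=-\psi_1/\psi_2$ satisfies $s=2\zeta/(1+|\zeta|^2)$ and

$$\zeta_t=\lambda\zeta-A-\bar A\zeta^2=-\bar\lambda\zeta-u-\bar u\zeta^2,\qquad\zeta(0)=1 .$$

For $t\ge0$, as long as $|\zeta|\le2$, the second form gives

$$|\zeta-e^{-t}|\le5\int_0^te^{y-t}|u(y)|\,dy\le C\sqrt m .$$

For small $\delta_0$ this bound therefore holds for all $t\geq 0$. Arguing with $1/\zeta$ for $t\le0$, we obtain $|s-Q|\le Ce^{-|\cdot|}*|u|$. Together with (4), this proves the bounds on $s$ and $A$.

Multiplication by $v$ maps $H^1$ to $L^2$ with norm at most $C\|v\|_*$. For $A=Q$, the eigenvalue $1$ is isolated and simple, and $\psi$ is proportional to $\operatorname{sech}t\,(e^{-t/2},-e^{t/2})$. In that case $G=Q$ and $h=Q^2/2$. By analytic perturbation theory, $\lambda$ and $\psi\in H^1$ depend smoothly on $A$ in the norm $\|\cdot\|_*$. So do $f,g,h\in W^{1,1}$, which proves (7).

Only the tails of $s$ and $th$ remain to be considered. For a fixed large $t_0$, the equation

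$$\zeta(t)=\int_t^\infty e^{\lambda(t-y)}(A+\bar A\zeta^2)\,dy$$

is a contraction on a small ball of $H^1(t_0,\infty)$ that depends smoothly on $A\in L^2$. Its solution gives the decaying solution of (2) through $(\log\psi_2)_t=-\lambda/2+\bar A\zeta$. Hence $s$ and $h=-\zeta\psi_2^2$ depend smoothly on $A$ there, and $h$ and its variations decay exponentially. The left tail is treated in the same way. ∎

For a functional $\chi$, let $\dot\chi=\langle\nabla\chi,\frac i2F(A)\rangle$ be its derivative along the NLS. Put $j_v=\operatorname{Im}\bar vv_t$, and define

$$\chi_1=2\operatorname{Im}\int th,\qquad\chi_2=\operatorname{Im}\int\bar uA,\qquad \chi_3=\iint\operatorname{sgn}(t-t')\,|u(t')|^2j_u(t)\,dt'dt .$$

All three are invariant under translations and phase rotations. The last is an interaction Morawetz functional [12].

We write $\simeq$ for equality up to terms $a_k(R,\Omega,m)\dot\chi_k$ with smooth coefficients, and $\preceq$ for the corresponding inequality. Since $R,\Omega,m$ are conserved, such terms are total derivatives along the NLS.

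**Proposition 3.** *On $\mathcal U\cap H^2$, with absolute implied constants,*

$$\langle G,A\rangle\simeq2R,\qquad \|G\|^2\simeq2R+O(\ell),\qquad K\simeq\tfrac23R^3+2R\Omega^2+K_u, \tag{8}$$

$$\langle G,A_{tt}\rangle\simeq-\tfrac23R^3-2R\Omega^2+O\big(R^2\ell+R^{3/2}|\Omega|\ell^{1/2}+R^{1/2}\ell K_u^{1/2}\big). \tag{9}$$

*In addition, for every $\mu>m$,*

$$R\ell\le\mu^2+\mu^{-3}\dot\chi_3 . \tag{10}$$

*Proof.* By density we may take $A$ in the Schwartz class.

*Step 1: the relations (8).* Under the NLS, the eigenfunction evolves by

$$\psi_z=\frac i2\begin{pmatrix}\lambda^2/2+|A|^2&A_t+\lambda A\\ \bar A_t-\lambda\bar A&-\lambda^2/2-|A|^2\end{pmatrix}\psi .$$

With (5), this gives $h_z=\frac i2(Ag+\bar Af+2\lambda h)_t$. The normalization is therefore preserved, and

$$\dot\chi_1=\langle G,A\rangle-2R .$$

The functional $\|G\|^2-2\langle G,A\rangle+2R$ is smooth in the norm $\|\cdot\|_*$ and vanishes at $Q$. Its derivative is $v\mapsto2\langle G-A,dG[v]\rangle$, which also vanishes at $Q$. By (7), the functional is $O(\ell)$. This proves the second relation.

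Since $A$ and $u$ both solve the NLS,

$$\dot\chi_2=\int(|A|^2-|u|^2)\operatorname{Re}\bar uA .$$

Suppose first that $\Omega=0$. Then (4) gives $(A-u)_t=Rc(A+u)$, and therefore

$$j_A=j_u-\partial_t\operatorname{Im}\bar uA,\qquad K-K_u=-\frac R2\int c_t|A+u|^2=\tfrac23R^3+2\dot\chi_2 . \tag{11}$$

Here we used $|A+u|^2=R^2(1-c^2)+4\operatorname{Re}\bar uA$. Because $\int j_A=\int j_u$, multiplying $A$ and $u$ by $e^{i\Omega t}$ adds $2R\Omega^2$ to $K-K_u$. This proves the third relation.

*Step 2: the relation (9).* By scaling, take $R=1$. Two integrations by parts, using (5), give

$$d\lambda[A_{tt}]=\lambda^2d\lambda[A]-4\lambda\int h|A|^2-4i\int hj_A .$$

We now express the right-hand side in the normal frame. This replaces $j_A$ by $j_A+\Omega|A|^2$. The quantity $K_u$ continues to refer to the original frame, so that

$$\||u|_t\|\le\sqrt{K_u},\qquad \|u_t\|_*\le\sqrt{K_u}+|\Omega|\sqrt\ell .$$

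The identity $gs+f\bar s=-2h$ shows that $d\lambda[A]=2+d\lambda[u]=2+O(\sqrt\ell)$. Taking real parts and using (7), we find that the left side of (9) equals

$$(1-\Omega^2)\langle G,A\rangle-4\operatorname{Re}\int h|A|^2+4\int j_A\operatorname{Im}h+O(|\Omega|\sqrt\ell). \tag{12}$$

Equation (5) gives $\operatorname{Im}h_t=\operatorname{Im}\bar AG$, which is bounded in modulus by $|A-Q||G|+Q|G-Q|$. Also $|\operatorname{Im}\bar uA|\le|u|$. Hence (11), (6) and (7) imply

$$\int j_A\operatorname{Im}h=\int j_u\operatorname{Im}h+\int\operatorname{Im}(\bar AG)\operatorname{Im}(\bar uA)=O\big(\ell+\ell\sqrt{K_u}+|\Omega|\sqrt\ell\big).$$

For the second term of (12), use (4), (5) and the identities $(1+c)g=-h\bar s$ and $(1-c)f=-hs$ to obtain

$$(hc)_t=h(2-3|s|^2)-(gu+f\bar u)-4h\operatorname{Re}u\bar s .$$

Integrating this identity determines $\int h|s|^2$. Expanding $|A|^2=|s+u|^2$ then gives

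$$\int h|A|^2=\tfrac13d\lambda[A]+\tfrac23\int h\operatorname{Re}u\bar s+\int h|u|^2=\tfrac13d\lambda[A]+\tfrac13\int Q^3\operatorname{Re}u+O(\ell).$$

The remaining linear term is a total derivative up to an admissible error:

$$\dot\chi_2=\int(|s|^2+2\operatorname{Re}u\bar s)(\operatorname{Re}u\bar s+|u|^2)=\int Q^3\operatorname{Re}u+O\big(\ell+\ell\sqrt{K_u}\big).$$

This follows from (7) and from (6) with $\varphi=|s|^2+Q^2$ and $\varphi=|s||u|$. Consequently, (12) equals $-(\frac13+\Omega^2)(2+\dot\chi_1)-\frac43\dot\chi_2$ up to the error in (9).

*Step 3: the inequality (10).* With $\rho=|u|^2$, the NLS gives

$$\rho_z=-\partial_tj_u,\qquad \partial_zj_u=-\partial_t\big(|u_t|^2-\tfrac14\rho_{tt}-\tfrac12\rho^2\big).$$

Since $\rho|u_t|^2-j_u^2=\rho_t^2/4$, it follows that

$$\dot\chi_3=\int(\rho_t^2-\rho^3). \tag{13}$$

We have $\|\rho\|_\infty^{3/2}\le\int\sqrt\rho\,|\rho_t|\le\sqrt\mu\,\|\rho_t\|$ and $\int\rho^3\le\mu\|\rho\|_\infty^2$. With $x=\|\rho\|_\infty/\mu^2$, these yield

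$$\mu^{-5}\dot\chi_3\ge x^3-x^2\ge x-1 .$$

Since $R\ell\le\|\rho\|_\infty$, this proves (10). ∎

## 5. The minimum action of the cubic nonlinear Schrödinger equation

Let $W$ be a smooth functional conserved by the NLS. Expanding $\|P-\nu\nabla W\|^2\ge0$ gives

$$S\ge\nu\,[W]_0^Z-\nu^2\int_0^Z\mathcal H[W]\,dz,\qquad \mathcal H[W]=\tfrac12\|\nabla W\|^2-\langle\nabla W,\Gamma A\rangle . \tag{14}$$

We construct a $W$ that equals $V(R)$ on solitons and has $\mathcal H[W]\le0$ up to a total derivative. The use of such derivatives is a form of the perturbed test function method [13].

Let $b=1/\delta_0$. On $\mathcal U$, define

$$\vartheta=\frac{\kappa R^2}{\alpha},\qquad\omega(R)=\frac{bR^2}{1+2b\vartheta},\qquad J=\tfrac29R^3-\omega m,$$

$$W=\alpha N+\kappa J=V(R)+wm,\qquad w=\alpha-\kappa\omega\ge\alpha/2 .$$

**Lemma 4.** *Where $J>0$,*

$$\mathcal H[W]\preceq\alpha\kappa\omega\,\big(C_1\vartheta(1+\vartheta)^2\ell-m\big), \tag{15}$$

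*with $C_1$ depending only on $b$.*

*Proof.* Put $p=V'-\kappa\omega'm$ and $q=p-2w$. Then $\nabla W=qG+2wA$ and $q=\kappa(\frac23R^2-\omega'm+2\omega)$.

Since $0\le R\omega'\le2\omega$ and $J>0$, we have $\omega'm\le\frac49R^2$. Therefore

$$0<q\le p\le V',\qquad q\le C\kappa R^2\le C\kappa(1+\vartheta)\omega .$$

Let $\mathcal E$ denote the expression inside the error term of (9). Proposition 3 gives

$$\mathcal H[W]\simeq Rp\,(p-V'-2\kappa\Omega^2)-2\kappa w\,(\omega m+K_u)+O(q^2\ell+\kappa q\mathcal E).$$

By Young's inequality and $\ell\le R$, the error is at most

$$2\kappa qR\Omega^2+\alpha\kappa K_u+C(1+\vartheta)\kappa R^2q\ell .$$

The first two terms are absorbed because $q\le p$ and $2w\ge\alpha$. The last is at most $C_1\alpha\kappa\omega\vartheta(1+\vartheta)^2\ell$. ∎

*Proof of Theorems 1 and 2.* By Section 3, it suffices to consider paths with $S\le\nu(\Delta V+\alpha\Lambda_2)$. Lemma 1 applies to them, and $R\le N/2\le(\frac32+\frac\theta9)\Lambda_2$.

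*Step 1: a cutoff.* In the setting of Theorem 1, we have $m\le C\delta^2$ whenever $A\in\mathcal U$. Indeed, either $N\le C\delta^2$, or $A$ is a relatively small perturbation of a soliton. In the latter case, $m$ is a smooth nonnegative function that vanishes at that soliton.

We claim that, along the path,

$$A\in\mathcal U\ \text{ and }\ J>0\quad\Longrightarrow\quad m\le\delta_0R/2 . \tag{16}$$

If $2b\vartheta\le1$, this follows from $\omega\ge bR^2/2$. For small $\theta_0$, this is the only case in Theorem 2. Otherwise $R^2>\alpha/(2b\kappa)$, and (16) follows in Theorem 1 by taking $\delta$ small.

For $\eta>0$, choose a smooth $\beta$ with $\beta=0$ on $(-\infty,\eta]$, $0\le\beta'\le1$, and $\beta'=1$ on $[2\eta,\infty)$. Put

$$W_\eta=\alpha N+\kappa\beta(J),\qquad W_+=\alpha N+\kappa J_+,$$

where $\beta(J)$ and $J_+=\max(J,0)$ are set to zero outside $\mathcal U$. Then $|W_\eta-W_+|\le2\kappa\eta$.

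Let $I_\eta$ be the set of $z$ with $J_+\ge\eta$. On this set $R\ge\eta^{1/3}$, so Lemma 1(ii) gives $|I_\eta|\le C_\eta/\nu$. The frequency $\Omega$ is also bounded there. Indeed, $K$ is bounded, and by Lemma 2 a fixed fraction of the Fourier mass of $A$ lies within $CR$ of $\Omega$.

By (16) and the continuity of the spectrum, $I_\eta$ is closed and the path is in the open set $\mathcal U$ near it. Thus the extensions by zero cause no jumps, and (14) applies to $W_\eta$. Since $\mathcal H$ is convex in the gradient and $\mathcal H[\alpha N]=-2\alpha\kappa K\le0$,

$$\mathcal H[W_\eta]\le\beta'(J)\,\mathcal H[W] .$$

*Step 2: the total derivatives.* After multiplication by $\beta'(J)$, the terms omitted in $\preceq$ have the form $\dot\chi$, where $\chi=\beta'(J)\sum a_k\chi_k$.

The functional $\chi_3$ and its $L^2$ gradient in $u$ are bounded on bounded sets of $H^1$, as one integration by parts shows. By Lemmas 1 and 2, both $\chi$ and $\|\nabla\chi\|$ are therefore bounded along the path, and they vanish off $I_\eta$. Hence

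$$\Big|\int\dot\chi\,dz\Big|=\Big|[\chi]_0^Z-\int\langle\nabla\chi,P-\nu\Gamma A\rangle dz\Big|\le C+C|I_\eta|^{1/2}\nu^{1/2}\le C . \tag{17}$$

The constants depend on $\eta$ and the $a_k$, but not on $\nu$ or $Z$. The same bound holds on every subinterval.

*Step 3: Theorem 1.* Insert (10) into (15), with $\mu=m+\sigma$ and $\sigma>0$. The factor $\vartheta(1+\vartheta)^2/R$ is bounded along the path, so

$$\mathcal H[W]\preceq\alpha\kappa\omega\,(C_2m^2+C_2\sigma^2-m),$$

with $C_2$ independent of $\eta$, $\sigma$ and $\nu$. Choose $\delta$ so small that $C_2m\le1$. Then (14) and (17) give

$$S\ge\nu\,(\Delta V-4\kappa\eta-C_\eta\sigma^2)-C_{\eta,\sigma}\nu^2 .$$

Divide by $\nu$, and let $\nu$, $\sigma$ and $\eta$ tend to zero in this order. This proves Theorem 1.

*Step 4: the action in Theorem 2.* For small $\theta_0$, we have $C_1\vartheta(1+\vartheta)^2\le1$ along the path. Since $\ell\le m$, Lemma 4 gives $\mathcal H[W]\preceq0$. The action on any subinterval therefore satisfies

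$$S_{[z_1,z_2]}\ge\nu[W_\eta]_{z_1}^{z_2}-C_\eta\nu^2 . \tag{18}$$

Initially $W_+=V(\Lambda_1)$. Suppose that the final state has an eigenvalue with $R\ge\Lambda_2$. If $m<\delta_0R$, then $W_+\ge V(R)+wm\ge V(\Lambda_2)$. Otherwise $W_+\ge\alpha N\ge\alpha(2+\delta_0)\Lambda_2\ge V(\Lambda_2)$, provided $\theta_0\le\delta_0$. Letting $\eta\to0$ after $\nu\to0$ proves $S_{\rm amp}\ge\nu\Delta V-o(\nu)$.

If $\Lambda_1>0$, fix $2\eta=\frac29\Lambda_1^3$ instead. Then $\beta(x)-\beta(2\eta)\ge x_+-2\eta$ for all $x$, so $[W_\eta]_0^Z\ge[W_+]_0^Z$. This gives the error $O(\nu^2)$.

*Step 5: the paths in Theorem 2.* Consider paths from $Q_{\Lambda_1}$ to $Q_{\Lambda_2}$ with action $\nu\Delta V+o(\nu)$. Applying (18) on $[0,z]$ and on $[z,Z]$ gives, uniformly in $z$,

$$W_+(A(z))=V(\Lambda_1)+S_{[0,z]}/\nu+o(1). \tag{19}$$

After decreasing $\theta_0$, the same holds with $2b$ in place of $b$. The two versions of $J_+$ thus differ by $o(1)$. Since $\omega$ is strictly increasing in $b$, it follows that $m=o(1)$ on $I_\eta$ for each fixed small $\eta$.

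By Lemma 2, the path is $o(1)$-close to $\mathcal M$ after the last point at which $J_+=\eta$, or everywhere if there is no such point. At that point, $W_+\le C\eta^{1/3}+o(1)$. By (19), the same bound holds for $\alpha N$ at all earlier $z$. Since $0\in\mathcal M$, letting $\eta\to0$ completes the proof. ∎

## 6. Comparison to multi-soliton paths

For $R_1>R_2>0$, the NLS has the even bound states [7, 14]

$$U=\frac{2(R_1^2-R_2^2)\,(R_1e^{i\phi_1}\cosh R_2t+R_2e^{i\phi_2}\cosh R_1t)}{(R_1-R_2)^2\cosh(R_1+R_2)t+(R_1+R_2)^2\cosh(R_1-R_2)t+4R_1R_2\cos(\phi_1-\phi_2)} .$$

Their eigenvalues are $R_1$ and $R_2$, and their phases advance at the rates $R_j^2/2$.

We use the following properties of the soliton removal map [11]. Near a two-soliton with distinct eigenvalues, it provides smooth local coordinates $(u,\lambda_1,\lambda_2,\gamma_1,\gamma_2)$, both on $L^2$ and on $H^2$. Here $u$ is the field with both solitons removed, and the $\gamma_j\in\mathbb C$ are logarithmic norming constants. Under the NLS flow, $u$ solves the NLS, $\dot\lambda_j=0$, and $\dot\gamma_j=\frac i2\lambda_j^2$. A phase rotation shifts each $\gamma_j$ by a constant. Finally,

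$$N=N(u)+2\sum\operatorname{Re}\lambda_j,\quad E=E(u)-\tfrac23\sum\operatorname{Re}\lambda_j^3,\quad H_4=H_4(u)+\tfrac25\sum\operatorname{Re}\lambda_j^5, \tag{20}$$

where $H_4=B_1-6B_2-B_3+2B_4$ and

$$B_1=\int|A_{tt}|^2,\quad B_2=\int|A|^2|A_t|^2,\quad B_3=\int\big((|A|^2)_t\big)^2,\quad B_4=\int|A|^6 .$$

Let $G_j=\nabla R_j$ at $U$, and let $\operatorname{Av}$ denote the average over $(\phi_1,\phi_2)$. The next lemma shows that the interaction leaves the mean damping unchanged but increases the sensitivity to noise.

**Lemma 5.** *We have $\operatorname{Av}\langle G_j,\Gamma U\rangle=R_jV'(R_j)$. The matrix $D_{jk}=\operatorname{Av}\langle G_j,G_k\rangle$ has the form*

$$D=\begin{pmatrix}2R_1&0\\0&2R_2\end{pmatrix}+M\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad M\ge0 .$$

*If $r=R_2/R_1\le1/5$, then $M\ge\frac54r^2R_1$.*

*Proof.* Differentiating (20) at $u=0$ gives

$$U=\sum G_j,\qquad F(U)=\sum R_j^2G_j,\qquad \nabla H_4=2\sum R_j^4G_j .$$

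We also have $iU=\sum\partial_{\phi_j}U$ and $iF(U)=\sum R_j^2\partial_{\phi_j}U$. Since $R_1\ne R_2$, it follows that $G_j=-i\partial_{\phi_j}U$.

Let $\mathcal D=t\partial_t+\frac12$ be the generator of dilations. Then $\langle G_j,\mathcal DU\rangle=\frac12\partial_{\phi_j}\langle U,i\mathcal DU\rangle$ has mean zero. So do the derivatives of $E$ and $H_4$ under dilation:

$$\operatorname{Av}\Big(2K-\int|U|^4\Big)=0,\qquad \operatorname{Av}(4B_1-18B_2-3B_3+4B_4)=0 .$$

The first identity yields $\operatorname{Av}K=\frac23\sum R_j^3$ and $\operatorname{Av}\langle F,U\rangle=2\sum R_j^3$.

Identity (13), applied to the solution $U$, gives $\operatorname{Av}(B_3-B_4)=0$. Now

$$\langle F,U_{tt}\rangle=B_1-2B_2-B_3=-\tfrac53H_4+\tfrac23(4B_1-18B_2-3B_3+4B_4)-\tfrac23(B_3-B_4).$$

Its mean is therefore $-\frac23\sum R_j^5$. Solving the two resulting linear systems gives

$$\operatorname{Av}\langle G_j,U\rangle=2R_j,\qquad\operatorname{Av}\langle G_j,U_{tt}\rangle=-\tfrac23R_j^3 .$$

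This proves the formula for the damping and determines the row sums of $D$.

Write $U=\sum_nU_n(t)e^{i(1-n)\phi_1+in\phi_2}$. Then

$$M=-D_{12}=\sum_nn(n-1)\|U_n\|^2\ge2\|U_{-1}\|^2 .$$

By scaling, take $R_1=1$. Write the denominator of $U$ as $d+4r\cos(\phi_1-\phi_2)$, so that

$$2(1-r)^2\le\frac d{\cosh t\cosh rt}\le2(1+r^2).$$

Its reciprocal has Fourier coefficients $(-y)^{|k|}/d_0$, where $d_0=\sqrt{d^2-16r^2}$ and $y=4r/(d+d_0)$. Hence

$$|U_{-1}|=\frac{2(1-r^2)\,y}{d_0}\,\big|\cosh rt-ry\cosh t\big| .$$

Using $2r/d\le y\le4r/d$ and $r\le1/5$, we obtain

$$|U_{-1}|\ge\frac{r(1-r^2)}{(1+r^2)^2}\Big(1-\frac{2r^2}{(1-r)^2}\Big)\operatorname{sech}^3t\ge0.77\,r\operatorname{sech}^3t .$$

Since $\int\operatorname{sech}^6=16/15$, this gives $M\ge\frac54r^2$. ∎

The averaged two-soliton model can be realized in the full equation.

**Lemma 6.** *Let $R_1(\tau)>R_2(\tau)>0$ be smooth on a compact interval. Define $p(\tau)\in\mathbb R^2$ by $(Dp)_j=R_j'+R_jV'(R_j)$. There are paths joining bound states with the initial and final amplitudes whose action is $\frac\nu2\int p^TDp\,d\tau+o(\nu)$.*

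*Proof.* Put $\partial=\frac12\sum R_j^2\partial_{\phi_j}$ and

$$\mathcal L=\partial-\tfrac i2\,dF(U),\qquad\xi=\sum p_jG_j-\Gamma U-\sum R_j'\partial_{R_j}U .$$

We first solve $\mathcal Lv=\xi$ approximately at fixed $\tau$. In the coordinates above, $\mathcal L$ acts by

$$(\delta u,\delta\lambda_j,\delta\gamma_j)\mapsto\big((\partial-\tfrac i2\partial_t^2)\delta u,\ \ \partial\,\delta\lambda_j,\ \ \partial\,\delta\gamma_j-iR_j\delta\lambda_j\big).$$

By phase invariance, $d\lambda_j[\xi]$ and $d\gamma_j[\xi]$ depend only on $\phi_1-\phi_2$, whose frequency is nonzero. The real part of $d\lambda_j[\xi]$ has mean zero by the choice of $p$. Its imaginary part vanishes, because $U$ and $\xi$ are even in $t$ and reflection conjugates the eigenvalues. The equation for $\delta\lambda_j$ is therefore solvable. Its free constant can be chosen to make the equation for $\delta\gamma_j$ solvable.

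For $\delta u$, truncate the Fourier series in the phases. For each remaining mode, the symbol of $\partial-\frac i2\partial_t^2$ vanishes at no more than two frequencies. Discard small neighborhoods of these frequencies and divide by the symbol.

For any $\varepsilon>0$, this produces $v\in C^1(\mathbb T^2;H^2)$ with $\sup_\phi\|\mathcal Lv-\xi\|<\varepsilon$. The same $v$ works for nearby $\tau$. A partition of unity then gives a $v$ that is smooth in $\tau$ and satisfies this bound throughout.

Now take $A=U+\nu v$, with $\tau=\nu z$ and $d\phi_j/dz=R_j^2/2$. Equation (1) gives

$$P=\nu\sum p_jG_j+\nu(\mathcal Lv-\xi)+O_\varepsilon(\nu^2).$$

Averaging over the fast angle $\phi_1-\phi_2$ shows that

$$S=\frac\nu2\int p^TDp\,d\tau+O(\nu\varepsilon)+O_\varepsilon(\nu^2).$$

Remove $\nu v$ at the endpoints as in Section 2, and let $\varepsilon\to0$ after $\nu\to0$. ∎

*Proof of Theorem 3(a).* Write $\Lambda=\Lambda_2$. Let both amplitudes solve $R_j'=R_jV'(R_j)$, with final values $\Lambda$ and $\Lambda/10$. They tend to zero as $\tau\to-\infty$. By Lemma 1(iii), we can enter this family from $A=0$ at a cost that is an arbitrarily small multiple of $\nu$.

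Inverting the matrix in Lemma 5 gives

$$\tfrac12p^TDp=\sum_j\frac{d}{d\tau}V(R_j)-\frac29\kappa^2\,\frac{M\,(R_1^2-R_2^2)^2}{1+M\big(\frac1{2R_1}+\frac1{2R_2}\big)} . \tag{21}$$

The last term is a saving at every $\tau$. The ratio $r=R_2/R_1$ decreases along the path, so $1/10\le r\le1/5$ while $R_1\ge\Lambda/2$. In this range the saving is at least

$$\frac29\kappa^2r^2R_1^5\,\frac{\frac54(1-r^2)^2}{1+\frac58r(1+r)}\ge\frac{\kappa^2R_1^5}{450} .$$

In the same range, $R_1'\le\frac23\kappa R_1^3(1+12/\theta)$. The second soliton costs $V(\Lambda/10)$, so integration of (21) gives

$$\limsup_{\nu\to0}\frac{S_{\rm amp}}\nu\le V(\Lambda)+\kappa\Lambda^3\Big(\frac1{5\theta}+\frac1{4500}-\frac7{7200\,(1+12/\theta)}\Big).$$

The bracket decreases with $\theta$. At $\theta=300$ it equals $\frac1{1125}-\frac7{7488}<0$. ∎

*Proof of Theorem 3(b).* Fix $n$ and distinct small frequencies $\Omega_1,\dots,\Omega_n$. There is an $n$-soliton solution with these frequencies, with all amplitudes equal to $\Lambda/n$, and with modulus $\Lambda$ at $z=t=0$ [15]. As $z\to-\infty$, it differs from a sum of $n$ solitons by an exponentially small amount in $H^2$ [7]. We follow this solution for $-\nu^{-1/2}\le z\le0$, at cost $O(\nu^{3/2})$.

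For earlier $z$, use a sum of $n$ copies of (3), each growing from amplitude $\eta$ to $\Lambda/n$. Apply the Galilean transformation with frequency $\Omega_j$ to the $j$th copy. Choose the positions and phases to match at $z=-\nu^{-1/2}$, up to an $O(\nu)$ error that is removed as before.

The pulses are at least a constant times $\nu^{-1/2}$ apart, so their interaction contributes $o(\nu)$ to the action. Each Galilean transformation affects only the filter term, and changes $\|P\|$ by $O(\nu|\Omega_j|)$. The initial state is reached by Lemma 1(iii). Altogether,

$$\limsup_{\nu\to0}\frac{S_{\rm peak}}\nu\le2\alpha\Lambda+\frac{2\kappa\Lambda^3}{9n^2}+Cn\eta+C_{n,\eta}\max_j|\Omega_j| .$$

Let $\max|\Omega_j|\to0$, then $\eta\to0$, and finally $n\to\infty$. ∎

## 7. Conclusion

For weak dissipation, the soliton reduction gives the correct leading-order action near the soliton family at every ratio of filtering to loss. This includes the ratio $\theta=6.25$ used in [5], and the chirped pulse (3) attains that value. For small $\theta$, the value is also the global minimum. For large $\theta$, a bound state creates a soliton more cheaply, although no path close to the one-soliton family improves on the reduced action for the problem of [5]. Agreement with a local numerical minimization therefore does not by itself validate the predicted amplitude statistics.

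Some questions remain open. We have not computed $\theta_0$, the constant $300$ is not optimized, and the bounds in Theorem 3 are not claimed to be sharp. The paths in Theorem 3 leave additional solitons in the final state. They do not decide whether $S_{\rm sol}=\nu\Delta V+o(\nu)$ continues to hold for large $\theta$.
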